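\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Rmax}{R_{\max}}

\title{Eigenstripping and Spectral Decay on Posets by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaitonde, Hopkins, Kaufman, Lovett, and Zhang (RANDOM 2022) proved that the
eigenvalues of a higher order random walk on an expanding poset lie in a few
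narrow strips, whose positions are fixed by the regularity of the poset. We give
a short, self-contained proof. Its one tool is to sort a product of up and down
operators so that the down operators act first. Alternating this with the fact
that $AB$ and $BA$ share their non-zero eigenvalues gives the strips, and a single
diagonal entry gives their positions. No approximate eigendecomposition is needed.

The argument also improves the theorem. On level $k$ of a $(\delta,\gamma)$-eposet,
the strips of a walk of height $h$ and weight $w$ have radius $h(h+k)w\gamma$.
This removes a regularity factor that can be exponential in $k$, together with
the assumptions that $\gamma$ is small and that the strips are disjoint. The
$\ell_2$-characterization of edge-expansion follows by the same method.
\end{abstract}

\section{Introduction}

The expanding posets (eposets) of Dikstein, Dinur, Filmus, and Harsha (DDFH)
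\cite{DDFH} are a common generalization of two-sided high dimensional expanders
and the Grassmann poset. Many uses of random walks on these objects require the
whole spectrum, and in particular the rate at which the eigenvalues decay.
Gaitonde, Hopkins, Kaufman, Lovett, and Zhang (GHKLZ) \cite{GHKLZ} showed that
this is governed by a simple count: the number $R(k,j)$ of rank-$j$ elements below
an element of rank $k$. For the lower (down-up) walk, their main theorem reads as
follows, with the constant that our proof supplies.

\begin{theorem}[Eigenstripping and Regularity {\cite[Theorem 1.1]{GHKLZ}}]
\label{thm:main}
On level $k\ge1$ of a regular, $\gamma$-non-lazy $(\delta,\gamma)$-eposet,
\[
\Spec(U_{k-1}D_k)\subseteq\{1\}\cup\bigcup_{j=1}^k
\left[\frac{R(k-1,j)}{R(k,j)}\pm 5k^2R(k,j)\gamma\right].
\]
\end{theorem}

Here $[x\pm e]$ denotes $[x-e,x+e]$. The eigenvalues therefore decay linearly on
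hypergraphs and exponentially on the Grassmann. The full result of GHKLZ covers
every higher order walk and also describes the eigenvectors. In this work we give
a simpler proof of all of it.

The original proof works through approximate eigenvectors. It takes from DDFH a
decomposition of the function space, a commutation estimate, and norm and
orthogonality estimates \cite[Theorem 2.7, Lemmas 4.1 and 4.3]{GHKLZ}. It shows
that the summands are approximate eigenspaces, and passes to the true spectrum by
a general stripping theorem \cite[Proposition 4.2, Theorem 3.2]{GHKLZ}. To bring
in regularity, it proves that links lie mostly in one summand and computes their
expansion in two ways
\cite[Corollary 5.1, Claim 6.4, Lemma 6.5, Appendix A]{GHKLZ}.

We work with the operators instead. The proof of Theorem~\ref{thm:main} consists
of a sorting step (Lemma~\ref{lem:sort}), an induction on the level
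(Theorem~\ref{thm:strip}), and the evaluation of one diagonal entry
(Section~\ref{sec:reg}). Its only outside input is the spectral theorem.

\subsection{Background}
A graded poset has operators $U$ and $D$ that average a function one level up or
down. It is a $(\delta,\gamma)$-eposet if, on each level $i$, the operator $DU$ is
within $\gamma$ of $(1-\delta_i)I+\delta_iUD$. It is $\beta$-non-lazy if $UD$ stays
in place with probability at most $\beta$. An HD-walk is a random walk given as a
linear combination of products of $U$'s and $D$'s. Its height is the largest number
of $D$'s in a product, and its weight is the $\ell_1$-norm of the coefficients. To
such a walk $M$ one attaches explicit numbers $\lambda_j(M)$, its approximate
eigenvalues. Section~\ref{sec:prelims} gives the formal definitions.

\subsection{Results}

\subsubsection{Eigenstripping}
Theorem~\ref{thm:main} combines two general statements. The first is
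\cite[Theorem 1.3]{GHKLZ}.

\begin{theorem}[Spectrum of HD-Walks (informal Corollary~\ref{cor:strip} and
Section~\ref{sec:vectors})]
Let $M$ be an HD-walk of height $h$ and weight $w$ on level $k$ of any
$(\delta,\gamma)$-eposet. Then
\[
\Spec(M)\subseteq\{1\}\cup\bigcup_{j=1}^k\big[\lambda_j(M)\pm h(h+k)w\gamma\big].
\]
If the $\lambda_j(M)$ are distinct and $\gamma$ is small, the eigenvectors in strip
$j$ are close to functions lifted from level $j$.
\end{theorem}

The radius in \cite[Corollary 4.5]{GHKLZ} is $O(R(k,j)\,h(h+k)w\gamma)$. The
passage to the true spectrum there needs small $\gamma$ and disjoint strips. The
second statement is \cite[Theorem 1.5]{GHKLZ}.

\begin{theorem}[Regularity and Spectral Decay (informal Theorem~\ref{thm:reg})]
On a $\gamma$-non-lazy $(\delta,\gamma)$-eposet, the walk from level $k$ down to
level $i$ and back has approximate eigenvalues
\[
\lambda_j=\frac{R(i,j)}{R(k,j)}\pm O\big(k^2R(i,j)\gamma\big).
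\]
\end{theorem}

The error in \cite[Theorem 4.7 and Appendix A]{GHKLZ} is
$O\big(i^4k^2\Rmax\gamma/(\delta_i(1-\delta_{i-1}))\big)$, where
$\Rmax=\max_jR(k,j)$. Their informal Theorem 1.1 abbreviates the error to
$O_k(\gamma)$. Appendix~\ref{app:example} shows that the constant there must depend
on $R$, as it does in their formal statement and in ours.

\subsubsection{Characterizing Edge Expansion}
GHKLZ also show that the link of a rank-$j$ element has expansion close to
$1-\lambda_j(M)$, and that sets with low variance across links expand
\cite[Theorem 1.2]{GHKLZ}. Section~\ref{sec:expansion} derives both facts from the
same tools. The first is another diagonal entry. The second is the stripping
theorem for an auxiliary operator.

\subsection{Related Work}

\paragraph{Differential Posets.}
For posets with an exact commutation relation, both of our basic moves go back to
Stanley \cite{Stanley}: rewriting words in $U$ and $D$ in normal order, and finding
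the spectrum of $UD$ level by level from that of $DU$.

\paragraph{Higher Order Random Walks.}
Approximate forms of this induction were used by Dinur and Kaufman \cite{DK} for
the second eigenvalue, and by Alev and Lau \cite[Theorem 3.2]{AL} for upper bounds
on all eigenvalues of the one-step walk. The latter is the closest precedent we
know for Theorem~\ref{thm:strip}. Approximate eigenspaces were found by DDFH and by
Kaufman and Oppenheim \cite{KO}. General walks on simplicial complexes were then
analyzed by Alev, Jeronimo, and Tulsiani \cite{AJT} and by Bafna, Hopkins, Kaufman,
and Lovett (BHKL) \cite{BHKL}, who proved eigenstripping in that setting.

Commuting $D$ past $U$ at a cost of $\gamma$ per move is standard in
\cite{DDFH,AJT,BHKL,GHKLZ}, and Lemma~\ref{lem:sort} is a packaging of that idea.
What we add is its use inside the induction. Exchanging $AB$ for $BA$ destroys the
self-adjointness of a general walk. Sorting restores it, so the elementary case of
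the Bauer--Fike bound \cite{BF} applies again on each level.

\paragraph{Regularity.}
Kaufman and Tessler \cite{KT} related regularity to the second eigenvalue. DDFH
recover the eposet parameters of simplicial complexes from laziness and, as GHKLZ
note, independently connected regularity to the approximate eigenvalues. A laziness
comparison and the norm identity \eqref{eq:point} below both occur in
\cite[Claim 6.4, Lemma 6.5]{GHKLZ}. We apply these two ideas directly to a sorted
word, which removes the need to decompose links.

\section{Preliminaries}\label{sec:prelims}
We use the setting and, where possible, the notation of \cite{GHKLZ}.

\subsection{Graded Posets and the Averaging Operators}
Let $X=X(0)\cup\dots\cup X(d)$ be a finite graded poset with a unique minimal
element, whose maximal elements all have rank $d$. Write $x\lessdot y$ when $y$
covers $x$. All our posets are \emph{regular}: the number of elements covered by
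$y$ depends only on the rank of $y$, and the number of saturated chains between
$x<y$ depends only on the two ranks.

Fix a distribution $\pi_d$ of full support on $X(d)$. To sample from $\pi_i$, draw
$y\sim\pi_{i+1}$ and then a uniform $x\lessdot y$. Let $C_i$ be the space of real
functions on $X(i)$ with inner product $\ip fg=\mathbb E_{\pi_i}[fg]$, and let
$C_i^\circ$ be its mean-zero subspace. For the random pair $(x,y)$ above, define
$U_i:C_i\to C_{i+1}$ and $D_{i+1}:C_{i+1}\to C_i$ by
\[
U_ig(y)=\mathbb E[g(x)\mid y],\qquad D_{i+1}f(x)=\mathbb E[f(y)\mid x].
\]
These conditional expectations are adjoint to each other, have norm at most $1$,
and preserve constants and means. Put $U^k_j=U_{k-1}\cdots U_j$ and
$D^k_j=D_{j+1}\cdots D_k$, both equal to $I$ when $j=k$.

By regularity, a random descending chain from $y\in X(k)$ meets $X(j)$ in a uniform
element $x\le y$, and the number $R(k,j)$ of such elements does not depend on $y$.
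It is non-decreasing in $k$, and we set $R(k,j)=0$ for $j>k$. For $\tau\in X(j)$,
the function $U^k_j\id\tau$ thus equals $1/R(k,j)$ on the \emph{link}
$X_\tau=\{y\in X(k):y\ge\tau\}$ and vanishes elsewhere. Its mean is $\pi_j(\tau)$,
so its squared norm is $\pi_j(\tau)/R(k,j)$. In terms of the unit vector
$u_\tau=\id\tau/\norm{\id\tau}$,
\begin{equation}\label{eq:point}
\norm{U^k_ju_\tau}^2=\frac1{R(k,j)}.
\end{equation}

\subsection{Higher Order Random Walks}
A \emph{word} is a composable product of letters $U_i$ and $D_i$, possibly empty.
An \emph{expression} $M=\sum_Y\alpha_YY$ is a formal real combination of words
$C_m\to C_k$, and we use the same symbol for the operator it defines. Its
\emph{height} is the largest number of $D$'s in one of its words, and its
\emph{weight} is $\sum_Y|\alpha_Y|$. If $m=k$, we say that $M$ is \emph{on level
$k$}. An \emph{HD-walk} is an expression on some level whose coefficients sum to
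$1$ and whose operator is stochastic and self-adjoint.

An \emph{inversion} in a word is a pair consisting of a $D$ and a $U$ written
anywhere to its right. A word of height $h$ on level $k$ has at most $h^2$
inversions. The words $C_m\to C_k$ with no inversions are the $U^k_iD^m_i$.

\subsection{Expanding Posets}
\begin{definition}[Eposets \cite{DDFH} and Non-Laziness \cite{GHKLZ}]
For $\delta\in[0,1]^{d-1}$, the poset is a $(\delta,\gamma)$-eposet if
\begin{equation}\label{eq:eposet}
\norm{D_{i+1}U_i-(1-\delta_i)I-\delta_iU_{i-1}D_i}\le\gamma\qquad(1\le i<d).
\end{equation}
It is $\beta$-non-lazy if, for all $i\ge1$ and $\tau\in X(i)$, the diagonal entry
$\ip{u_\tau}{U_{i-1}D_iu_\tau}=\norm{D_iu_\tau}^2$ is at most $\beta$.
\end{definition}

From now on $X$ is a $(\delta,\gamma)$-eposet. Non-laziness is assumed only where
stated. We set $\delta_0=0$. Since $D_1U_0=I$, inequality \eqref{eq:eposet} then
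holds for $i=0$ as well, with the last term omitted.

\begin{definition}[Approximate Eigenvalues]
For $j\ge0$, let
\[
\lambda_j(U_i)=1,\qquad
\lambda_j(D_i)=\begin{cases}1-\delta_j\delta_{j+1}\cdots\delta_{i-1}&i>j,\\
0&i\le j.\end{cases}
\]
Extend $\lambda_j$ multiplicatively to words and linearly to expressions.
\end{definition}

These are the numbers in \cite[Proposition 4.2, Corollary 4.5]{GHKLZ}, with each
$D$ indexed by its level rather than its position. They lie in $[0,1]$ for words,
and $\lambda_0(M)=1$ for an HD-walk $M$. The definition gives
\begin{equation}\label{eq:rec}
\lambda_j(D_{i+1})=(1-\delta_i)+\delta_i\lambda_j(D_i)\qquad(j\le i),
\end{equation}
again with the last term omitted if $i=0$.

\section{Sorting and Eigenstripping}

We read \eqref{eq:eposet} as a rule that removes one inversion at a cost of
$\gamma$. By \eqref{eq:rec}, the approximate eigenvalues obey the same rule at no
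cost.

\begin{lemma}[Sorting]\label{lem:sort}
Let $m\le k$, and let $M:C_m\to C_k$ be an expression of weight at most $w$ whose
words have at most $t$ inversions each. There is an expression
$M'=\sum_{i=0}^mc_iU^k_iD^m_i$, of no greater height or weight, with
\[
\norm{M-M'}\le tw\gamma\qquad\text{and}\qquad
\lambda_j(M')=\lambda_j(M)\quad(0\le j\le m).
\]
In particular, $c_m=\lambda_m(M)$.
\end{lemma}
\begin{proof}
By linearity it suffices to treat a single word $Y$, and we induct on $t$. A word
without inversions already has the required form. Otherwise $Y=AD_{i+1}U_iB$ for
some words $A$ and $B$, and we replace it by
\[
\widetilde Y=(1-\delta_i)\,AB+\delta_i\,AU_{i-1}D_iB.
\]
By \eqref{eq:eposet}, $\norm{Y-\widetilde Y}\le\gamma$. For $j\le i$ we have
$\lambda_j(\widetilde Y)=\lambda_j(Y)$ by \eqref{eq:rec}. For $i<j\le m$ both sides
vanish, because $B$ leads from level $m$ to level $i$ and so contains $D_j$. Now
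$\widetilde Y$ is a convex combination of words with fewer inversions and no greater
height, and we apply the inductive hypothesis to each. Finally,
$\lambda_m(M')=c_m$ because every word $U^k_iD^m_i$ with $i<m$ contains $D_m$.
\end{proof}

A sorted expression on level $k$ is self-adjoint, and each of its non-empty words
has $U_{k-1}$ as its leftmost letter. Moving that letter to the right end gives an
expression on level $k-1$. This drives the induction.

\begin{theorem}[Eigenstripping]\label{thm:strip}
Let $M$ be an expression on level $k$, of height at most $h$ and weight at most
$w$, whose words have at most $t$ inversions each. For every real eigenvalue $\mu$
of $M$ on $C_k^\circ$, there is $1\le j\le k$ with
\[
|\mu-\lambda_j(M)|\le(t+kh)w\gamma.
\]
\end{theorem}
\begin{proof}
We induct on $k$. The case $k=0$ is vacuous, since $C_0^\circ=\{0\}$. For $k\ge1$,
Lemma~\ref{lem:sort} gives
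\[
M'=\lambda_k(M)I+U_{k-1}Z,\qquad Z=\sum_{i<k}c_iU^{k-1}_iD^k_i.
\]
A unit $\mu$-eigenvector $f\in C_k^\circ$ of $M$ satisfies
$\norm{(M'-\mu I)f}\le tw\gamma$. As $M'$ is self-adjoint and preserves
$C_k^\circ$, it has an eigenvector $f'\in C_k^\circ$ whose eigenvalue $\mu'$
satisfies $|\mu-\mu'|\le tw\gamma$. If $\mu'=\lambda_k(M)$, we are done.

Otherwise $Zf'\ne0$. Define the following expression on level $k-1$:
\[
M''=\lambda_k(M)I+ZU_{k-1}.
\]
Since $M''Z=ZM'$, the function $Zf'\in C_{k-1}^\circ$ is a $\mu'$-eigenvector of
$M''$. The words of $M''$ have the same letters and coefficients as those of $M'$.
Hence $M''$ has height at most $h$ and weight at most $w$, and
$\lambda_j(M'')=\lambda_j(M)$ for $j<k$. Each word $U^{k-1}_iD^k_iU_{k-1}$ that
occurs in it has $k-i\le h$ inversions. By induction,
$|\mu'-\lambda_j(M)|\le(h+(k-1)h)w\gamma=khw\gamma$ for some $1\le j<k$, and the
triangle inequality finishes the proof.
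\end{proof}

An HD-walk fixes the constants and has real spectrum, so taking $t=h^2$ gives the
strips.

\begin{corollary}[Spectrum of HD-Walks]\label{cor:strip}
Let $M$ be an HD-walk on level $k$ of height $h$ and weight $w$, and put
$e=h(h+k)w\gamma$. Then
$\Spec(M)\subseteq\{1\}\cup\bigcup_{j=1}^k[\lambda_j(M)\pm e]$.
\end{corollary}

\section{Spectra of HD-walks}
It remains to locate the strips in terms of $R$ and to describe their eigenvectors.

\subsection{Regularity}\label{sec:reg}
On a non-lazy poset, the last approximate eigenvalue of an expression can be read
from any diagonal entry.

\begin{lemma}[Diagonal Entries]\label{lem:diag}
Let $X$ be $\beta$-non-lazy, and let $M$ be an expression on level $j$ of height at
most $h$ and weight at most $w$. For every $\tau\in X(j)$,
\[
|\ip{u_\tau}{Mu_\tau}-\lambda_j(M)|\le w(h^2\gamma+\beta).
\]
\end{lemma}
\begin{proof}
Sorting changes the entry by at most $h^2w\gamma$, and
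\[
\ip{u_\tau}{M'u_\tau}=\lambda_j(M)+\sum_{i<j}c_i\norm{D^j_iu_\tau}^2.
\]
Here $\sum_i|c_i|\le w$, and $\norm{D^j_iu_\tau}^2\le\norm{D_ju_\tau}^2\le\beta$
for $i<j$.
\end{proof}

\begin{theorem}[Regularity and Spectral Decay]\label{thm:reg}
Let $X$ be $\beta$-non-lazy and put $\xi=k^2\gamma+\beta$. For all $0\le i,j\le k$,
\[
\left|\lambda_j(U^k_iD^k_i)-\frac{R(i,j)}{R(k,j)}\right|\le2R(i,j)\,\xi.
\]
\end{theorem}
\begin{proof}
For $j\le m\le k$, the diagonal entries of $D^m_jU^m_j$ equal $1/R(m,j)$ by
\eqref{eq:point}. Lemma~\ref{lem:diag} therefore gives
\begin{equation}\label{eq:rho}
\left|\lambda_j(D^m_j)-\frac1{R(m,j)}\right|\le\xi.
\end{equation}
Let $\lambda=\lambda_j(U^k_iD^k_i)=\lambda_j(D^k_i)\in[0,1]$. If $j>i$, then
$\lambda=0=R(i,j)$. If $j\le i$, then $D^k_j=D^i_jD^k_i$, so
$\lambda_j(D^k_j)=\lambda_j(D^i_j)\,\lambda$. Applying \eqref{eq:rho} with $m=k$
and with $m=i$ yields $|\lambda/R(i,j)-1/R(k,j)|\le2\xi$. Multiply by $R(i,j)$.
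\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:strip} to $U_{k-1}D_k$ with $t=0$ and $h=w=1$, and
Theorem~\ref{thm:reg} with $i=k-1$ and $\beta=\gamma$. The total error in strip $j$
is at most $k\gamma+2R(k-1,j)(k^2+1)\gamma\le5k^2R(k,j)\gamma$.
\end{proof}

\subsection{Eigenvectors}\label{sec:vectors}
Following DDFH, the functions \emph{lifted from level $j$} form the space
$V^j=U^k_j\ker D_j$, where $\ker D_0$ means $C_0$. Let $M$ and $e$ be as in
Corollary~\ref{cor:strip}, and put $\kappa_j=\lambda_j(D^k_j)-k^2\gamma$. The next
statement is \cite[Corollary 4.5]{GHKLZ}, with $R(k,j)$ improved to its square root.

\begin{proposition}[Lifted Functions]\label{prop:lift}
If $\kappa_j>0$, then every $f\in V^j$ satisfies
\[
\norm{Mf-\lambda_j(M)f}\le e\,\kappa_j^{-1/2}\norm f.
\]
If $X$ is $\beta$-non-lazy and $k^2\gamma+\beta\le1/(4R(k,j))$, then
$\kappa_j\ge1/(2R(k,j))$.
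\end{proposition}
\begin{proof}
Write $f=U^k_jg$ with $g\in\ker D_j$. Every sorted word that contains a $D$
annihilates $g$. The words of $MU^k_j$ have at most $h(h+k)$ inversions, and
$D^k_jU^k_j$ has at most $k^2$. Sorting these two expressions gives
\[
\norm{Mf-\lambda_j(M)f}\le e\norm g\qquad\text{and}\qquad
\norm f^2=\ip g{D^k_jU^k_jg}\ge\kappa_j\norm g^2.
\]
The last claim follows from \eqref{eq:rho}.
\end{proof}

Let $W^j$ be the span of the eigenvectors of $M$ with eigenvalue in
$[\lambda_j(M)\pm e]$, and let $P_j$ be the orthogonal projection onto $W^j$. As in
\cite[Theorem 3.2]{GHKLZ}, a dimension count matches $W^j$ with $V^j$.

\begin{corollary}[Eigenstrips]
Suppose that $\lambda_0(M),\dots,\lambda_k(M)$ are pairwise at least $\Delta>0$
apart, that $\kappa=\min_j\kappa_j>0$, and that $\theta=2e/(\Delta\sqrt\kappa)<1$.
Then $P_j$ maps $V^j$ bijectively onto $W^j$, and $\norm{f-P_jf}\le\theta\norm f$
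for all $f\in V^j$.
\end{corollary}
\begin{proof}
Since $\kappa\le1$, we have $e<\Delta/2$. By Corollary~\ref{cor:strip},
$C_k=\bigoplus_jW^j$, and every eigenvalue outside strip $j$ is at least $\Delta/2$
from $\lambda_j(M)$. Hence
$\frac\Delta2\norm{f-P_jf}\le\norm{Mf-\lambda_j(M)f}$, and
Proposition~\ref{prop:lift} gives the stated bound. As $\theta<1$, the map $P_j$ is
injective on $V^j$, so $\dim V^j\le\dim W^j$. On the other hand, iterating
$C_i=\ker D_i+U_{i-1}C_{i-1}$ shows that the $V^j$ span $C_k$. Thus
$\dim V^j=\dim W^j$ for every $j$.
\end{proof}

\section{Expansion of HD-walks}\label{sec:expansion}
The proof of the main theorem is complete. We now apply the same tools to the edge
expansion
\[
\Phi(S)=1-\frac{\ip{\id S}{M\id S}}{\ip{\id S}{\id S}}
\]
of a non-empty set $S\subseteq X(k)$. In this section $X$ is $\beta$-non-lazy, $M$
is an HD-walk on level $k\ge1$ of height $h$ and weight $w$, and
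$\zeta=(h+k)^2\gamma+\beta$. Note that $|\lambda_j(M)|\le w$. The two results below
correspond to \cite[Theorems 6.3 and 6.7]{GHKLZ}. Neither requires the
$\lambda_j(M)$ to be monotone.

\begin{theorem}[Expansion of Links]
For $0\le j\le k$ and $\tau\in X(j)$,
\[
|\Phi(X_\tau)-(1-\lambda_j(M))|\le2wR(k,j)\zeta.
\]
\end{theorem}
\begin{proof}
The function $\id{X_\tau}$ is a multiple of $U^k_ju_\tau$, so \eqref{eq:point} gives
$1-\Phi(X_\tau)=R(k,j)\ip{u_\tau}{D^k_jMU^k_ju_\tau}$. By Lemma~\ref{lem:diag}, this
inner product is within $w\zeta$ of $\lambda_j(D^k_j)\lambda_j(M)$. By
\eqref{eq:rho}, that number is within $w\zeta$ of $\lambda_j(M)/R(k,j)$.
\end{proof}

\begin{theorem}[Pseudorandom Sets Expand]
Let $S\subseteq X(k)$ have density $\alpha>0$, and put
$\varepsilon_j=\Var(D^k_j\id S)/\alpha$. Given $|\eta|\le w$, let
$b_j=\max\{\lambda_j(M)-\eta,0\}$. Then
\[
\Phi(S)\ge(1-\alpha)(1-\eta)-\sum_{j=1}^kb_jR(k,j)\varepsilon_j-8kw\Rmax\zeta.
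\]
\end{theorem}
\begin{proof}
Consider the self-adjoint expression $K=M-\sum_{i=1}^kb_iR(k,i)U^k_iD^k_i$. Its
height is at most $h+k$, and its weight is at most $3kw\Rmax$ since $b_i\le2w$. For
$1\le j\le k$, keeping only the term $i=j$ and using \eqref{eq:rho} gives
\[
\lambda_j(K)\le\lambda_j(M)-b_jR(k,j)\lambda_j(D^k_j)\le\eta+2w\Rmax\zeta.
\]
By Theorem~\ref{thm:strip} with $t=(h+k)^2$, every eigenvalue of $K$ on $C_k^\circ$
is at most $\eta+8kw\Rmax\zeta$. The function $f=\id S-\alpha$ lies in $C_k^\circ$,
with $\norm f^2=\alpha(1-\alpha)$ and $\norm{D^k_jf}^2=\alpha\varepsilon_j$. The
result now follows from
\[
1-\Phi(S)=\alpha+\frac{\ip f{Mf}}\alpha
=\alpha+\frac{\ip f{Kf}}\alpha+\sum_{j=1}^kb_jR(k,j)\varepsilon_j.\qedhere
\]
\end{proof}

If the $\lambda_j(M)$ are non-increasing and $\eta=\lambda_{r+1}(M)$, only
$\varepsilon_1,\dots,\varepsilon_r$ enter the bound. The $\ell_\infty$-variant follows
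as in BHKL. The function $F=D^k_j\id S$ is non-negative with mean $\alpha$, so
$\varepsilon_j=\mathbb E[F(F-\alpha)]/\alpha\le\norm{F-\alpha}_\infty$.

\appendix
\section{The Dependence on Regularity}\label{app:example}
The radius in Corollary~\ref{cor:strip} does not involve $R$, while the radius in
Theorem~\ref{thm:main} does. The following example, which is not used elsewhere,
shows that this cannot be avoided.

\begin{proposition}
For arbitrarily small $\gamma>0$, there is a regular, $\gamma$-non-lazy
$(\delta,\gamma)$-eposet on which $U_2D_3$ has an eigenvalue at distance
$\Omega(\sqrt\gamma)$ from every ratio $R(2,j)/R(3,j)$, $0\le j\le3$.
\end{proposition}
\begin{proof}
We use the classical spectrum of the Johnson scheme (see \cite{Delsarte}). For
$s\le t\le n/2$, the inclusion walk from $s$-subsets of $[n]$ through $t$-subsets,
and the one from $t$-subsets through $s$-subsets, both act on the $\ell$th Johnson
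eigenspace of their domain by the scalar
\[
\prod_{r=0}^{\ell-1}\frac{(s-r)(n-t-r)}{(t-r)(n-s-r)}.
\]
Let $a$ be a large even integer and $n=a^2$. Let $X(0),\dots,X(3)$ consist of the
subsets of $[n]$ of sizes $0$, $1$, $a$, and $n/2$, ordered by inclusion and
weighted uniformly. This poset is regular by symmetry.

The formula gives $D_2U_1=\frac1{a+1}I+\frac a{a+1}U_0D_1$. On the successive
eigenspaces in $C_2$, the operator $U_1D_2$ acts by $1,\frac1{a+1},0,0,\dots$. The
operator $D_3U_2$ acts by $1$, by $\frac1{a-1}$, and then by scalars in
$[0,(a-1)^{-2}]$. So $X$ is an eposet with $\delta=(\frac a{a+1},1)$ and
$\gamma=\frac2{a^2-1}$. Every non-maximal element is covered by at least
$n-a\ge1/\gamma$ others, so $X$ is $\gamma$-non-lazy.

The walk $U_2D_3$ shares the eigenvalue $\frac1{a-1}$ with $D_3U_2$. The four ratios
are $1$, $\frac2a$, $\binom{n/2}a^{-1}$, and $0$. Each is at distance
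$\Omega(1/a)=\Omega(\sqrt\gamma)$ from this eigenvalue.
\end{proof}

In this example $R(2,1)\gamma=\Theta(1/a)$ and $\lambda_1(U_2D_3)=\frac1{a+1}$. So
Theorem~\ref{thm:reg} is tight up to a constant factor for $(k,i,j)=(3,2,1)$.

\end{document}
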